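\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\wB}{\widetilde B}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\mathrm{par}}
\DeclareMathOperator{\ch}{ch}
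\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1. \emph{#2}}}

\title{Bogomolov--Gieseker inequality for non-normal K\"ahler spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an orbifold Bogomolov--Gieseker inequality for semistable $\Q$-sheaves on a class of compact K\"ahler spaces of any dimension which includes the semi-log terminal and the simple normal crossing ones. The double locus and the triple locus each contribute an explicit correction term, and both coefficients are optimal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The inequality}

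Let $(X,\omega)$ be a compact K\"ahler space of dimension $n\ge2$, let $\cF$ be a torsion-free sheaf of rank $r$, and set $\Delta(\cF):=2rc_2(\cF)-(r-1)c_1(\cF)^2$. If $X$ is smooth and $\cF$ is slope semistable, then \cite{UY,BS}
\begin{equation}\label{BG}
\Delta(\cF)\cdot[\omega]^{n-2}\ge0.
\end{equation}
Guenancia and P\u aun \cite[Theorem A]{GP24} established \eqref{BG}, with orbifold Chern classes, for stable $\Q$-sheaves on log terminal threefolds.

The purpose of this article is to drop the assumption that $X$ is normal, so as to cover spaces which occur as limits of manifolds. Chern numbers can still be computed on the normalization. The difficulty is that the pull-back of a stable bundle to the normalization is often unstable. In fact \eqref{BG} is false in general, and we determine how it has to be corrected.

Let $X$ be reduced of pure dimension $n$. We assume that there is a closed analytic set $Z\subset X$ of codimension at least three such that the following holds on $X^\circ:=X\setminus Z$.
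\begin{enumerate}
\item[(a)] Every point has a neighborhood $U/\Gamma$, where the finite group $\Gamma$ acts freely in codimension one and the \emph{chart} $U$ is a neighborhood of $0$ in $\{z_1\cdots z_m=0\}\subset\C^{n+1}$, with $m\le3$. If $m=3$, then $\Gamma$ is trivial and the three branches lie in distinct irreducible components of $X$.
\item[(b)] In every chart, $\cF$ is the sheaf of invariant sections of a $\Gamma$-vector bundle of rank $r$. We then call $\cF$ a \emph{$\Q$-sheaf}.
\end{enumerate}
Log terminal, semi-log terminal and simple normal crossing spaces satisfy (a), cf.\ Remark~\ref{slt}. If $X$ is normal and satisfies (a), any reflexive sheaf is a $\Q$-sheaf. Semistability means slope semistability in the sense of Simpson (\S\ref{ssec ss}). For normal $X$ this is the usual notion.

Let $D_j$ be the $(n-1)$-dimensional components of $X_{\rm sing}$, and let $\overline D_j$ be the reduced divisor over $D_j$ in the normalization. Let $T$ be the closure of the set of triple points of $X^\circ$, and let $T_j$ be the union of its components contained in $D_j$. Set
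\begin{equation}\label{tau}
\tau_j:=\overline D_j^{\,2}\cdot[\omega]^{n-2}+T_j\cdot[\omega]^{n-2},\qquad \tau_j^-:=\max\{-\tau_j,0\}.
\end{equation}
When $X$ has simple normal crossings, $\tau_j$ is the degree on $D_j$ of the infinitesimal normal bundle $\mathcal Ext^1(\Omega^1_X,\cO_X)$ of \cite{Fri}. If $X$ is a divisor in a manifold, it is the degree of $\cO(X)|_{D_j}$.

\begin{bigthm}\label{thmA}
Let $(X,\omega)$ be a compact K\"ahler space of dimension $n\ge2$ satisfying {\rm(a)}, and let $\cF$ be a semistable $\Q$-sheaf of rank $r$. Then
\[
\Delta(\cF)\cdot[\omega]^{n-2}\ \ge\ -\frac{r^2}{4}\Big(\sum_j\tau_j^-+T\cdot[\omega]^{n-2}\Big).
\]
\end{bigthm}

For normal $X$ the right-hand side is zero, and one recovers the inequality of \cite{GP24}. It is also zero for many non-normal spaces.

\begin{bigcor}\label{corB}
In Theorem~\ref{thmA}, assume that $T=\emptyset$.
\begin{enumerate}
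\item[(i)] If all $\tau_j\ge0$, then \eqref{BG} holds. This applies to the central fiber of a semistable degeneration without triple points.
\item[(ii)] If all $\tau_j>0$, then equality holds in \eqref{BG} if and only if the reflexive pull-back of $\cF$ to each component $Y_i$ of the normalization is semistable with $\Delta\cdot[\omega]^{n-2}=0$. In that case, the reflexive hulls of its Jordan--H\"older factors are projectively flat bundles on $(Y_i)_{\rm reg}$.
\end{enumerate}
\end{bigcor}

In view of (i), one might hope that \eqref{BG} holds on every smoothable normal crossing space. The next result disproves this. It also shows that neither correction term can be reduced. Note that $r^2/4=1$ in rank two.

\begin{bigthm}\label{thmC}
Let $0<\kappa<1$.
\begin{enumerate}
\item[(i)] There is a projective surface with two smooth components, meeting transversally along one curve with $\tau<0$, which carries a stable rank two bundle with $\Delta<-\kappa\,\tau^-$.
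\item[(ii)] There is a polarized semistable degeneration of projective surfaces whose central fiber carries a stable rank two bundle with $\Delta<-\kappa\cdot\#T<0$. Here all $\tau_j$ vanish.
\end{enumerate}
Consequently, for every $n\ge2$ and every even $r$, the coefficient $r^2/4$ of each of the two terms in Theorem~\ref{thmA} is optimal.
\end{bigthm}

\noindent$\bullet$ {\bf Relation to earlier work.}

$\circ$ For normal spaces with quotient singularities in codimension two, \eqref{BG} is known in all dimensions by Ou \cite{Ou}, using the orbifold modifications of \cite{KO}. The equality case is due to Fu--Ou \cite{FO} and Guenancia--P\u aun \cite{GP26}, and the flatness in Corollary~\ref{corB} is deduced from it. For Higgs sheaves and mixed polarizations see \cite{ZZZ,IJZ}. For other normal singularities see \cite{Chen,Lan26}.

$\circ$ For arbitrary projective schemes, Liu and Mao \cite{LM} prove an inequality of Bogomolov--Gieseker type for all semistable sheaves, up to some constant depending on the polarized scheme. One of their motivations is the degeneration of a Calabi--Yau threefold to a union of two Fano threefolds. Theorem~\ref{thmA} concerns $\Q$-sheaves only, but its constant is explicit and $X$ need not be projective.

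$\circ$ Schmidt and Sung \cite{SS} prove the Bogomolov inequality in rank two on integral surfaces in $\PP^3$.

\medskip
\noindent$\bullet$ {\bf Outline of the proof.}
We minimize, approximately, a functional on the set of filtrations of the pull-back of $\cF$ to the normalization. Along the double locus, the filtration on one branch induces a parabolic structure on the graded sheaf of the other branch. Minimality says that this parabolic sheaf is almost semistable, so it almost satisfies \eqref{BG}. It remains to compare its discriminant with that of $\cF$. This is a local problem in codimension two. At a triple point we solve it by shifting the three filtrations by independent random amounts.

The passage from nodal curves to parabolic bundles on their normalizations is classical \cite{Bho,NR}. Optimizing over filtrations goes back to Kempf \cite{Kem}; see also \cite{HKKP}. The variance estimate used at triple points is Hoeffding's projection argument \cite{Hoe}.

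\section{Geometric setup}

\subsection{The normalization}

Let $\nu:Y=\bigsqcup Y_i\to X$ be the normalization and let $B:=\sum\overline D_j$. Let $\wB=\bigsqcup B_\alpha$ be the normalization of $B$. It has an involution $\sigma$ exchanging the two preimages of a general point of $D_j$.

A chart with $m\le2$ stays locally simply connected when a subset of codimension two is removed. So the charts in (a) are locally unique, and their normalizations are the usual orbifold charts of $Y^\circ:=\nu^{-1}(X^\circ)$. In these charts, each $B_\alpha$ is a smooth divisor. Two of these divisors meet only over $T$, and they do so transversally. We call the components of their intersections \emph{corners}. There are three corners over each component of $T$.

Set $\cE:=(\nu^*\cF)^{**}$. Over $X^\circ$ it is an orbifold bundle, $\sigma$ acts on the orbifold $\wB$, and (b) gives an isomorphism of orbifold bundles
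\begin{equation}\label{glue}
\cE|_{\wB}\simeq\sigma^*(\cE|_{\wB}).
\end{equation}

\begin{rem}\label{slt}
Log terminal spaces satisfy (a) by \cite[Lemma 5.8]{GK}. Suppose that $X$ is semi-log terminal, i.e.\ $X$ is demi-normal, $K_X$ is $\Q$-Cartier and $(Y,B)$ is plt. In codimension two, the pair $(Y,B)$ is then, near a point of $B$, the product of $(\C^2,\{z_1=0\})/\mu_k$ with a polydisc. The integer $k$ is determined by the different. As $\sigma$ preserves the different, it lifts to the charts of $B$, and gluing the charts of $Y$ along this lift gives (a). See \cite[\S4]{KSB} and \cite[Chapter 5]{Kol}. For example, the pinch point is the quotient of $\{z_1z_2=0\}$ by $(z_1,z_2,z_3)\mapsto(z_2,z_1,-z_3)$. In what follows we only use (a) and (b).
\end{rem}

\subsection{Chern numbers}

Let $e\ge n-2$. Since $\dim Z\le n-3$, restriction identifies $H_{2e}(Y,\R)$ with the Borel--Moore homology of $Y^\circ$ in degree $2e$, and likewise for $\wB$. So a cycle or an orbifold Chern class $\gamma$ of dimension $e$, defined over $X^\circ$, has a degree
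\[
\deg\gamma:=\gamma\cdot[\omega]^e.
\]
The degree of a sheaf on $Y$ or on $\wB$ is that of its first Chern class. We put
\[
v_\alpha:=\deg[B_\alpha],\qquad \Delta(\cF)\cdot[\omega]^{n-2}:=\deg\Delta(\cE).
\]
These are the Chern numbers of \cite{GK}. For a vector bundle $\cF$ they are the topological ones. They can be computed on any compact orbifold which modifies $Y$ only over $Z$. Hence additivity and Riemann--Roch for embeddings apply as usual, cf.\ \cite[\S3]{IJZ}.

Degrees do not change when $Z$ is enlarged within codimension three. We use this freely. Thus reflexive sheaves on $Y$ are vector bundles in the charts, and saturated subsheaves of bundles on $\wB$ are subbundles. Quotients, saturations and lengths are taken in the charts.

\subsection{Semistability}\label{ssec ss}

Let $G$ be a torsion-free sheaf on $X$, of rank $r_i$ on $\nu(Y_i)$. Choose a torsion-free sheaf $W$ on $Y$ and a generically bijective inclusion $G\subset\nu_*W$. Define
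\[
\vol(G):=\sum_ir_i\deg[Y_i],\qquad d(G):=\deg W-\frac12\sum_ir_i\deg K_{Y_i}-\deg[\nu_*W/G]_{n-1},
\]
where $[\,\cdot\,]_{n-1}$ is the associated $(n-1)$-cycle. The number $d(G)$ does not depend on $W$. If $X$ is projective and $[\omega]$ is the class of an ample line bundle, then $\vol(G)/n!$ and $d(G)/(n-1)!$ are the two leading coefficients of the Hilbert polynomial.

As in \cite{Sim}, we call $\cF$ \emph{semistable} if $d(G)/\vol(G)\le d(\cF)/\vol(\cF)$ for all $0\ne G\subset\cF$. It is \emph{stable} if the inequality is strict whenever $\vol(G)<\vol(\cF)$.

We translate this to $Y$. For a sheaf $W$ on $Y$ with ranks $r_i$, set
\[
\deg^0W:=\deg W-\sum_i\lambda_ir_i,\qquad\lambda_i:=\frac{d(\cF)}{\vol(\cF)}\deg[Y_i]+\frac12\deg\big((K_Y+B)|_{Y_i}\big).
\]
Let $W\subset\cE$ be saturated and let $y\in B_\alpha$ be general. By \eqref{glue}, the fibers $W_y$ and $W_{\sigma y}$ are subspaces of the same space $\cE_y$. Put
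\[
\delta_\alpha(W):=\dim(W_y+W_{\sigma y})-\dim(W_y\cap W_{\sigma y}).
\]

\begin{lem}\label{lem ss}
We have $\deg^0\cE=0$. If $\cF$ is semistable, then $\deg^0W\le\frac14\sum_\alpha v_\alpha\delta_\alpha(W)$ for all saturated $W\subset\cE$.
\end{lem}

\begin{proof}
Let $G:=\cF\cap\nu_*W$. The length of $\nu_*W/G$ along $D_j$ is
\[
\dim(W_y+W_{\sigma y})=\tfrac12\big(\dim W_y+\dim W_{\sigma y}+\delta_\alpha(W)\big).
\]
As $\wB\to\bigcup D_j$ has degree two, we obtain
\[
d(G)-\frac{d(\cF)}{\vol(\cF)}\vol(G)=\deg^0W-\frac14\sum_\alpha v_\alpha\delta_\alpha(W).
\]
Both claims follow, the first by taking $W=\cE$.
\end{proof}

\section{Parabolic sheaves on the normalization}

The results of this section are variants of known ones, cf.\ \cite{Lan04,IJZ} and \cite{Bis,Li,Moc}. We derive the form we need from two theorems.

$\circ$ A stable vector bundle on a compact K\"ahler orbifold has a Hermite--Einstein metric \cite{Fau}. It therefore satisfies \eqref{BG}. Orbifolds are effective, but they may have isotropy in codimension one.

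$\circ$ A compact normal space with quotient singularities in codimension two has a projective modification with only quotient singularities, which is an isomorphism away from a subset of codimension at least three \cite[Theorem 1]{KO}, \cite[\S2]{Ou}.

We write $\mu$ for degree divided by rank, and $\mu_{\max}$ for the supremum of $\mu$ over nonzero subsheaves.

\begin{lem}\label{lem orb}
There is a constant $C_r$, depending only on $r$, with the following property. Let $\cY$ be a connected compact K\"ahler orbifold, and let $\omega$ be a closed semipositive $(1,1)$-form on $\cY$ with $[\omega]^n>0$. Then every torsion-free sheaf $E$ of rank $r$ on $\cY$ satisfies
\[
\Delta(E)\cdot[\omega]^{n-2}\ge-C_r\,\big(\mu_{\max}(E)-\mu(E)\big)^2/[\omega]^n.
\]
\end{lem}

\begin{proof}
We use induction on $r$. Replacing $E$ by $E^{**}$ does not increase the left-hand side. By functorial resolution, $E^{**}$ becomes locally free modulo torsion on a projective modification which is an isomorphism in codimension two, cf.\ \cite[\S3.2]{IJZ}. This changes neither side, so we may assume that $E$ is a bundle.

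Let $\omega_s:=\omega+s\omega'$ with $\omega'$ K\"ahler. The form $\omega_s^{n-1}-\omega^{n-1}$ is positive and $O(s)$. The Chern--Weil formula for subsheaves then gives $\mu_{\max,\omega_s}(E)\le\mu_{\max,\omega}(E)+O(s)$. So we may also assume that $\omega$ is K\"ahler.

If $E$ is stable, we are done. Otherwise there is an exact sequence $0\to E'\to E\to E''\to0$ of torsion-free sheaves of positive ranks $r',r,r''$, with $\mu(E')\ge\mu(E)$. The three numbers
\[
\mu_{\max}(E')-\mu(E'),\qquad\mu_{\max}(E'')-\mu(E''),\qquad\mu(E')-\mu(E'')
\]
lie between $0$ and $2r(\mu_{\max}(E)-\mu(E))$. With $\xi:=c_1(E')/r'-c_1(E'')/r''$ we have
\begin{equation}\label{add}
\frac{\Delta(E)}r=\frac{\Delta(E')}{r'}+\frac{\Delta(E'')}{r''}-\frac{r'r''}{r}\,\xi^2.
\end{equation}
We conclude by induction and the Hodge index inequality $\xi^2\cdot[\omega]^{n-2}\le(\xi\cdot[\omega]^{n-1})^2/[\omega]^n$.
\end{proof}

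A \emph{parabolic structure} on a reflexive sheaf $V$ of rank $r$ on $Y$ consists of the following data for each $\alpha$. The first is a flag in the general fiber of $V|_{B_\alpha}$, given by coherent subsheaves. The second is a weight in $[-\frac12,\frac12]$ for each graded piece of the flag. The weights must not decrease as the subspaces get smaller.

Over $X^\circ$ the flags extend to flags of subbundles. Let $V_{\alpha,a}$ be the sum of the graded pieces of weight $a$. Let $a_1,\dots,a_r$ be the weights along $B_\alpha$, counted with multiplicity, and put
\[
p_\alpha:=\sum_ka_k,\qquad q_\alpha:=\sum_ka_k^2.
\]
At a general point of a corner $P$, choose a basis adapted to both flags. If its $k$-th vector has weights $a_k$ and $b_k$, put $\langle a,b\rangle_P:=\sum_ka_kb_k$. Define
\begin{align}
c_1^\pa(V)&:=c_1(V)+\sum_\alpha p_\alpha[B_\alpha],\notag\\
\deg\ch_2^\pa(V)&:=\deg\ch_2(V)+\sum_{\alpha,a}a\deg V_{\alpha,a}+\frac12\sum_\alpha q_\alpha\deg B_\alpha^2+\sum_P\langle a,b\rangle_P\deg P,\label{parch}
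\end{align}
and $\Delta^\pa:=(c_1^\pa)^2-2r\ch_2^\pa$. Saturated subsheaves inherit a parabolic structure by intersecting with the flags. This defines $\deg^\pa:=\deg c_1^\pa$ for them, and hence $\mu^\pa$ and $\mu^\pa_{\max}$ on each $Y_i$.

\begin{prop}\label{prop par}
For each $i$, the restriction $V_i:=V|_{Y_i}$ satisfies
\[
\deg\Delta^\pa(V_i)\ge-C_r\,\big(\mu^\pa_{\max}(V_i)-\mu^\pa(V_i)\big)^2/\deg[Y_i].
\]
Moreover, $\mu^\pa_{\max}$ of a direct sum is the largest of the $\mu^\pa_{\max}$ of the summands.
\end{prop}

\begin{proof}
Adding $\frac12$ to all the weights does not affect the statement. For fixed flags, all the quantities are continuous in the weights. So we may assume that the weights lie in $\frac1N\Z\cap[0,1)$.

Take an orbifold modification of $Y_i$. Make the strict transform of $B$ a simple normal crossing divisor by a functorial resolution with centers over $Z$ \cite{BM}. Then extract an $N$-th root of each of its components. We obtain a compact K\"ahler orbifold $\cY$ with divisors $\widehat B_\alpha=\frac1NB_\alpha$, on which $\omega$ is semipositive.

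Pull $V$ back to $\cY$. Enlarge it by elementary transformations along the flags to the reflexive sheaf $\widehat V$ generated, at a general point of $\widehat B_\alpha=\{w=0\}$, by the sections $w^{-Na_k}e_k$. Here $(e_k)$ is a frame of $V$ adapted to the flag. Saturated subsheaves of $V_i$ and of $\widehat V$ correspond to each other, and parabolic degrees become ordinary degrees. This proves the claim on direct sums.

By Lemma~\ref{lem orb}, it remains to check that \eqref{parch} computes $\deg\ch_2(\widehat V)$. Let $\widehat V_\alpha$ be the sheaf obtained by modifying along $\widehat B_\alpha$ only. Over $X^\circ$, the sheaf $\widehat V_\alpha/V$ is filtered by the bundles $V_{\alpha,a}\otimes\cO(l\widehat B_\alpha)$ on $\widehat B_\alpha$, for $1\le l\le Na$. By Riemann--Roch, its $\ch_2$ has degree
\[
\sum_a\sum_{l=1}^{Na}\Big(\frac{\deg V_{\alpha,a}}N+\frac{l-1/2}{N^2}\rk V_{\alpha,a}\deg B_\alpha^2\Big)=\sum_aa\deg V_{\alpha,a}+\frac12q_\alpha\deg B_\alpha^2.
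\]
The inclusion $\bigoplus_\alpha\widehat V_\alpha/V\subset\widehat V/V$ has colength $N^2\langle a,b\rangle_P$ along the reduced preimage of a corner $P$. That preimage has degree $N^{-2}\deg P$. This gives the last term of \eqref{parch}.
\end{proof}

\section{The Bogomolov--Gieseker inequality}

Let $c_1,c_2,c_3$ be independent random variables, uniformly distributed on $[-1,1]$. We write $\EE$ for expectation and set
\[
\phi(x):=\Prob(c_1-c_2<x)-\frac12,\qquad\psi(x):=\int_0^x\phi.
\]
The function $\phi$ is odd, nondecreasing and Lipschitz, and it equals $\frac12$ for $x\ge2$. So $\psi$ is even and $\psi(x)\ge|x|/2-1$.

\subsection{Construction of an almost semistable parabolic sheaf}

Fix $0<\ep<1$. A \emph{filtration} is a decreasing family $(W^t)_{t\in\ep\Z}$ of saturated subsheaves of $\cE$, equal to $\cE$ for $t\ll0$ and to $0$ for $t\gg0$. For real $u$, we write $W^{\ge u}$ and $W^{>u}$ for the largest $W^t$ with $t\ge u$ and $t>u$ respectively. Set
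\[
Q^t:=W^t/W^{>t},\qquad V^t:=(Q^t)^{**},\qquad V:=\bigoplus_tV^t.
\]

For general $y\in B_\alpha$, choose a basis $(e_k)$ of $\cE_y$ adapted to both $W_y^\bullet$ and $W^\bullet_{\sigma y}$. Let $t_k$ and $t'_k$ be the largest indices with $e_k\in W_y^{t_k}$ and $e_k\in W_{\sigma y}^{t_k'}$. Put
\[
x_k:=t'_k-t_k.
\]
The images of the $e_k$ in $V_y^{t_k}$ form a basis of $V_y$. Let $J(x)=\bigoplus_tJ^t(x)$ be the span of those with $x_k>x$. The space $J^t(x)$ is the image of $W^t_y\cap W_{\sigma y}^{>t+x}$. So it does not depend on the basis, and it comes from a coherent subsheaf on $B_\alpha$.

The flags $J(\cdot)$ and the weights $a_k:=\phi(x_k)$ define a parabolic structure on $V$, which is the direct sum of parabolic structures on the $V^t$. The weights along $\sigma B_\alpha$ are opposite to those along $B_\alpha$. In particular
\begin{equation}\label{anti}
p_{\sigma\alpha}=-p_\alpha,\qquad q_{\sigma\alpha}=q_\alpha.
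\end{equation}

\begin{prop}\label{prop min}
If $\cF$ is semistable, there is a filtration such that $\mu^\pa_{\max}(V_i)-\mu^\pa(V_i)\le C\ep$ for all $i$. The constant $C$ does not depend on $\ep$.
\end{prop}

\begin{proof}
Consider the functional
\[
\Phi(W):=-\sum_tt\deg^0Q^t+\frac12\sum_\alpha v_\alpha\sum_k\psi(x_k),
\]
where the inner sum is computed at a general point of $B_\alpha$. As $\deg^0\cE=0$, we have $\sum_tt\deg^0Q^t=\ep\sum_t\deg^0W^t$. We also have $\ep\sum_t\delta_\alpha(W^t)=\sum_k|x_k|$. Lemma~\ref{lem ss} therefore gives
\[
\Phi(W)\ge\frac12\sum_\alpha v_\alpha\sum_k\Big(\psi(x_k)-\frac{|x_k|}2\Big)\ge-\frac r2\sum_\alpha v_\alpha.
\]
Choose $W$ with $\Phi(W)\le\inf\Phi+\ep^2$. Below, implied constants depend only on $r$ and $\sum v_\alpha$.

Let $S\subset Q^t|_{Y_i}$ be saturated. Define a filtration $W_S$ by replacing $W^{t+\ep}$, on $Y_i$, with the preimage of $S$ in $W^t$. Refine the flags at $y$ and $\sigma y$ by this preimage, and choose $(e_k)$ adapted to both refined flags. Let $s_k:=1$ if $t_k=t$ and $e_k$ maps into $S_y$, and let $s_k:=0$ otherwise. Define $s'_k$ in the same way at $\sigma y$. Passing to $W_S$ replaces $x_k$ by $x_k+\ep(s_k'-s_k)$. Hence
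\[
\Phi(W_S)-\Phi(W)=-\ep\deg^0S+\frac\ep2\sum_\alpha v_\alpha\sum_k\phi(x_k)(s'_k-s_k)+O(\ep^2).
\]
The involution $\sigma$ exchanges $s_k$ and $s_k'$ and changes the sign of $x_k$. So the middle term is $-\ep\sum_\alpha v_\alpha\sum_ka_ks_k$, and
\[
-\ep^2\le\Phi(W_S)-\Phi(W)=-\ep\,(\deg^\pa S-\lambda_i\rk S)+O(\ep^2).
\]
The sheaves $Q^t$ and $V^t$ agree in codimension one. By the last claim of Proposition~\ref{prop par}, we get $\mu^\pa_{\max}(V_i)\le\lambda_i+O(\ep)$.

Now replace instead $W^t$ by $W^{t+\ep}$ on $Y_i$. This lowers the index of $Q^t|_{Y_i}$ by $\ep$. The same computation with the opposite sign gives $\deg^\pa(V^t|_{Y_i})\ge\lambda_i\rk(V^t|_{Y_i})-O(\ep)$. At most $r$ of these sheaves are nonzero, so $\mu^\pa(V_i)\ge\lambda_i-O(\ep)$.
\end{proof}

\subsection{Comparison of the discriminants}

If $B_\alpha$ lies over $D_j$, put
\[
w_j:=rq_\alpha-p_\alpha^2=\sum_{k<l}(a_k-a_l)^2.
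\]
This is well defined by \eqref{anti}, and $0\le w_j\le r^2/4$.

\begin{prop}\label{prop comp}
For every filtration,
\[
\deg\Delta(\cE)\ \ge\ \deg\Delta^\pa(V)+\sum_jw_j\tau_j-\frac{r^2}4\deg T.
\]
\end{prop}

The choice of $\phi$ is explained by the following estimate.

\begin{lem}\label{lem prob}
Let $x,x'\in\R$, $a:=\phi(x)$ and $b:=\phi(x')$. Then
\[
\Prob(c_1-c_2>x,\ c_1-c_3>x')\le ab-\frac{a+b}2-\frac{a^2+b^2}4+\frac38.
\]
\end{lem}

\begin{proof}
Let $f$ and $g$ be the indicator functions of the two events. Then $\EE f=\frac12-a$ and $\Var f=\frac14-a^2$, and similarly for $g$. Let $f_i:=\EE[f\,|\,c_i]$ and $g_i:=\EE[g\,|\,c_i]$.

The functions $f_1-\EE f$ and $f_2-\EE f$ are the projections of $f-\EE f$ onto two orthogonal subspaces of $L^2$. They have the same norm, because $(c_1,c_2)\mapsto(-c_2,-c_1)$ preserves both $f$ and the measure. So $\Var f_1\le\frac12\Var f$, and likewise $\Var g_1\le\frac12\Var g$. Given $c_1$, the variables $f$ and $g$ are independent. Hence
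\[
\Cov(f,g)=\Cov(f_1,g_1)\le\tfrac12(\Var f_1+\Var g_1)\le\tfrac18-\tfrac14(a^2+b^2).
\]
Adding $\EE f\cdot\EE g$ gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop comp}]
There are four steps.

\step{1}{Reduction to a cycle of codimension two.}
Let $A^t\subset\cE|_{\wB}$ be the saturation of the image of $W^t$. Using \eqref{glue}, let $A'^{\,t}:=\sigma^*A^t\subset\cE|_{\wB}$. For $x\in\R\setminus\ep\Z$, define two bundles on $\wB$ by
\[
M^t(x):=\overline{A^t+A'^{\,>t+x}}\ \big/\ \overline{A^{>t}+A'^{\,>t+x}},\qquad R^t(x):=V^t|_{\wB}\big/J^t(x),
\]
where the bar denotes saturation. The sheaf $Q^t$ maps to both. At a general point, both are the same quotient of $Q^t_y$, with basis $\{e_k: t_k=t,\ x_k<x\}$. Let $M(x)$ and $R(x)$ be the direct sums over $t$. The generic identification defines a divisor $\Lambda(x)$ on $\wB$ with
\[
\det M(x)=\det R(x)\otimes\cO(\Lambda(x)).
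\]
Only finitely many such bundles occur as $x$ varies.

The subbundles $\overline{A^{\ge u}+A'^{\,\ge u+x}}$, for $u\in\R$, filter $\cE|_{\wB}$. The graded pieces are the $M^t(x)$ and the $\sigma^*M^t(-x)$. Thus $\deg M(x)+\deg M(-x)=\deg\cE|_{\wB}$, and so
\[
\EE\deg M(c_1-c_2)=\tfrac12\deg\cE|_{\wB}.
\]
A graded piece of $V|_{\wB}$ of weight $a$ appears in $R(c_1-c_2)$ with probability $\frac12-a$. Since $\det V=\det\cE$, this gives
\[
\EE\deg R(c_1-c_2)=\tfrac12\deg\cE|_{\wB}-\sum_{\alpha,a}a\deg V_{\alpha,a}.
\]
Subtracting, we find $\sum a\deg V_{\alpha,a}=\EE\deg\Lambda(c_1-c_2)$.

Let $L$ be the effective $(n-2)$-cycle of $\bigoplus V^t/Q^t$, so that $\ch_2(V)=\ch_2(\cE)+L$. Then \eqref{parch} becomes
\begin{equation}\label{Xi}
\deg\ch_2^\pa(V)-\deg\ch_2(\cE)=\frac12\sum_\alpha q_\alpha\deg B_\alpha^2+\deg\Xi,
\end{equation}
where $\Xi$ is the real $(n-2)$-cycle on $Y$ given by
\[
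\Xi:=L+\EE\,\Lambda(c_1-c_2)+\sum_P\langle a,b\rangle_P\,P.
\]
We bound its multiplicities in the charts. To do so, we localize at the prime ideal of an irreducible germ of codimension two. The local rings of $Y$ and of $B_\alpha$ are then regular, of dimensions two and one.

\step{2}{Away from the corners, $\Xi$ is effective.}
This is clear off $B$. Suppose that the germ lies on exactly one branch of $B$. The images of $Q^t$ in $M^t(x)$ and in $R^t(x)$ correspond to each other under the generic identification. So the multiplicity of $\Lambda(x)$ is
\[
\sum_t\Big(\len\coker\big(Q^t\to M^t(x)\big)-\len\coker\big(Q^t\to R^t(x)\big)\Big).
\]
As $V^t\to R^t(x)$ is onto, this is at least $-\sum_t\len(V^t/Q^t)$. Hence $L+\Lambda(x)$ has nonnegative multiplicity for every $x$.

\step{3}{The triple locus.}
Consider a component of $T$, with branches $Y_1,Y_2,Y_3$ and double loci $D_{ij}$. An index $i$ refers to $Y_i$. An ordered pair $ij$ refers to the branch of $B$ in $Y_i$ which lies over $D_{ij}$. Let $\xi$ be the sum of the multiplicities of $\Xi$ along the three corners. We claim that
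\begin{equation}\label{triple}
\xi\ \ge\ \frac12(q_{12}+q_{23}+q_{31})-\frac r8.
\end{equation}

The sheaf $\cF$ is free here. So the difference map
\[
\partial:\bigoplus_i\cE_i\longrightarrow\bigoplus_{i<j}\cF|_{D_{ij}}
\]
has a cokernel of length $r$. Fix values of $c_1,c_2,c_3$ whose differences are not in $\ep\Z$, which is the case almost surely. Filter $\cE_i$ by the subsheaves $W_i^{\ge u-c_i}$, for $u\in\R$. Filter $\cF|_{D_{ij}}$ by the saturation of the sum of the images of $W_i^{\ge u-c_i}$ and $W_j^{\ge u-c_j}$. The map $\partial$ respects these filtrations.

Write $M_{ij}^t$, $R^t_{ij}$, $J_{ij}$ and $\Lambda_{ij}$ for the objects on the branch $ij$ with parameter $x=c_i-c_j$. No two branches have a jump at the same $u$. So, up to signs, the graded pieces of $\partial$ are the maps $Q_i^t\to M_{ij}^t\oplus M_{il}^t$, where $\{i,j,l\}=\{1,2,3\}$. By the snake lemma,
\begin{equation}\label{snake}
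r\le\sum_{i,t}\len\coker\big(Q^t_i\to M^t_{ij}\oplus M^t_{il}\big).
\end{equation}

Let $\ell_i$ and $m_{ij}$ be the multiplicities of $L$ and $\Lambda_{ij}$ along the corner $P_i\subset Y_i$. Fix $i$ and consider the sum over $t$ in \eqref{snake}. As in Step 2, replacing $M$ by $R$ subtracts $m_{ij}+m_{il}$ from it. Replacing $Q_i^t$ by $V_i^t$ then lowers it by at most $\ell_i$. Finally, the cokernel of $V_i\to R_{ij}\oplus R_{il}$ is the quotient of the fiber of $V_i$ at $P_i$ by $J_{ij}+J_{il}$. Denoting the dimension of this quotient by $h_i$, we get
\begin{equation}\label{pointwise}
r\le\sum_i\big(\ell_i+m_{ij}+m_{il}+h_i\big).
\end{equation}

Choose a basis of that fiber adapted to both flags $J(\cdot)$. Say that its $k$-th vector leaves the two flags at the parameters $x_k$ and $x'_k$. Its weights are then $\phi(x_k)$ and $\phi(x_k')$, and
\[
h_i=\#\{k:\ c_i-c_j>x_k,\ c_i-c_l>x'_k\}.
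\]
Lemma~\ref{lem prob} gives
\[
\EE h_i\le\langle a,b\rangle_{P_i}-\frac{p_{ij}+p_{il}}2-\frac{q_{ij}+q_{il}}4+\frac{3r}8.
\]
Now take expectations in \eqref{pointwise}. By \eqref{anti} the terms $p_{ij}$ cancel, and we obtain $r\le\xi-\frac12(q_{12}+q_{23}+q_{31})+\frac{9r}8$. This is \eqref{triple}.

\step{4}{Summation.}
Write $q_j$ and $p_j^2$ for the values of $q_\alpha$ and $p_\alpha^2$ over $D_j$. By \eqref{tau}, \eqref{Xi} and Steps 2 and 3,
\begin{equation}\label{ch2}
\deg\ch_2^\pa(V)-\deg\ch_2(\cE)\ge\frac12\sum_jq_j\tau_j-\frac r8\deg T.
\end{equation}
We turn to $c_1^\pa(V)^2$. The mixed term $2\sum_\alpha p_\alpha\deg\cE|_{B_\alpha}$ vanishes by \eqref{glue} and \eqref{anti}. In $(\sum p_\alpha B_\alpha)^2$, the three corners over a component of $T$ contribute the coefficient
\[
2(p_{12}p_{13}+p_{21}p_{23}+p_{31}p_{32})=p_{12}^2+p_{23}^2+p_{31}^2-(p_{12}+p_{23}+p_{31})^2.
\]
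Therefore
\begin{equation}\label{c1}
\deg c_1^\pa(V)^2-\deg c_1(\cE)^2\le\sum_jp_j^2\tau_j.
\end{equation}
Since $\Delta=c_1^2-2r\ch_2$, the proposition follows from \eqref{ch2} and \eqref{c1}.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}

Take the filtration given by Proposition~\ref{prop min}. Proposition~\ref{prop par} gives $\deg\Delta^\pa(V)\ge-C\ep^2$, with $C$ independent of $\ep$. By Proposition~\ref{prop comp},
\begin{equation}\label{final}
\Delta(\cF)\cdot[\omega]^{n-2}\ge\sum_jw_j\tau_j-\frac{r^2}4\deg T-C\ep^2.
\end{equation}
We have $w_j\tau_j\ge-\frac{r^2}4\tau_j^-$. Letting $\ep\to0$ proves the theorem. \qed

\begin{rem}
The proof works equally well if $\omega$ is replaced by the pull-back of a K\"ahler form under a modification. This gives a bound for worse singularities. Let $F$ be a semistable vector bundle on a reduced compact K\"ahler space $(X_0,\omega_0)$ of pure dimension. Let $\pi:X\to X_0$ be a projective modification which is an isomorphism over the complement of a set of codimension two, with $X$ satisfying (a). Then $\pi^*F$ is $\pi^*\omega_0$-semistable. So $F$ satisfies the bound of Theorem~\ref{thmA}, with the right-hand side computed on $(X,\pi^*\omega_0)$. By semi-resolution \cite[\S10.4]{Kol}, this covers all demi-normal projective $X_0$. We do not claim that the bound obtained in this way is optimal.
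\end{rem}

\subsection{Proof of Corollary~\ref{corB}}

Item (i) is immediate. For a central fiber, $\cO(X)|_X$ is trivial, so all $\tau_j$ vanish.

In (ii), the ``if'' part is clear. Assume that equality holds in \eqref{BG}. Then \eqref{final} gives $w_j=O(\ep^2)$, so all the weights along $B_\alpha$ are $p_\alpha/r+O(\ep)$. For nonzero saturated $S\subset V_i$, it follows that
\[
\mu(S)-\mu(V_i)=\mu^\pa(S)-\mu^\pa(V_i)+O(\ep)\le O(\ep).
\]
We have $\mu_{\max}(\cE|_{Y_i})\le\mu_{\max}(V_i)$ and $\mu(\cE|_{Y_i})=\mu(V_i)$. Letting $\ep\to0$ shows that $\cE|_{Y_i}$ is semistable. The numbers $\deg\Delta(\cE|_{Y_i})$ are then nonnegative, by Proposition~\ref{prop par} with zero weights. Their sum is zero, so they all vanish.

By \eqref{add} and the Hodge index inequality, the reflexive hull of each Jordan--H\"older factor also has $\deg\Delta=0$. A stable reflexive sheaf on $Y_i$ with this property is locally free and projectively flat on the regular locus, by \cite{FO} and \cite[Theorem A]{GP26}. \qed

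\section{Optimality}

In this section $X$ is a projective simple normal crossing surface and $[\omega]$ is rational. The function $d$ is then additive in exact sequences and takes values in a discrete set. A line bundle $L$ on a component $S$ has $d(L)=(L-\frac12K_S)\cdot\omega$. We write line bundles additively.

\subsection{Adding one component}

\begin{lem}\label{lem glue}
Write $X=X'\cup S$, where $S$ is a component and $X'$ is the union of the others. Let $C:=X'\cap S$. Let $V$ be a rank two bundle on $X'$ and let $\Theta,\eta$ be line bundles on $S$. Put $P:=\Theta+\eta+C$ and $Q:=\Theta-\eta$. Assume that
\[
\big(\det V\otimes\cO_{X'}(C)\big)|_C\simeq(P+Q)|_C,\qquad H^1(C,P-Q)=0,
\]
and let $u:V|_C\to P|_C$ be a surjection. Then there is a bundle $E$ on $X$ with the following properties.
\begin{enumerate}
\item $E|_S=P\oplus Q$. Moreover $V\subset E|_{X'}\subset V(C)$ and $\det E|_{X'}=\det V\otimes\cO_{X'}(C)$.
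\item $E$ has a filtration whose successive quotients are $\Theta+\eta$, $V$ and $\Theta-\eta$, the first being a subsheaf.
\item $\Delta(E)=\Delta(V)+C_S^2+C_{X'}^2-4\eta^2$, where the subscript indicates the surface in which the self-intersection is taken.
\item Let $G\subset E$ have graded pieces $G_1,G_2,G_3$ for this filtration. If $G_1=0$, then $u(G_2)=0$. If $G_3=Q$ in codimension one, then the image of $G_2$ in $V|_C$ contains $\ker u$ at all generic points of $C$.
\end{enumerate}
\end{lem}

\begin{proof}
The curve $C$ is Cartier in $X'$. So the kernel $E'$ of the map $V(C)\to P|_C\otimes\cO_{X'}(C)$ induced by $u$ is locally free. We have $V/E'(-C)=P|_C$, and $E'/V\simeq Q|_C$ by the first assumption. By the second, the sequence $0\to P|_C\to E'|_C\to Q|_C\to0$ splits. Use a splitting to glue $E'$ to $P\oplus Q$. This defines $E$ and gives (1).

The kernel of $E\to Q$ is $\{(v,p)\in V\oplus P:u(v)=p|_C\}$. It is an extension of $V$ by $P(-C)$, which gives (2).

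The formula for an elementary transformation reads
\[
\Delta(E')=\Delta(V)+4P\cdot C-2\deg V|_C-C_{X'}^2=\Delta(V)+2(P-Q)\cdot C+C_{X'}^2.
\]
Adding $\Delta(P\oplus Q)=-(2\eta+C)^2$ gives (3).

For (4), multiply local sections of $G$ by an equation of $X'$ for the first claim, and by an equation of $S$ for the second.
\end{proof}

A surjection $u$ exists as soon as $V^*\otimes P|_C$ is globally generated, since a general section of a globally generated rank two bundle on a curve vanishes nowhere.

Suppose now that $V$ is semistable, that $d(V)=d(\Theta)=0$, and that $\eta\cdot\omega=0$. By (2), $E$ is semistable and $d(E)=0$. Call a subsheaf \emph{critical} if it has $d=0$, is nonzero, and does not have rank two on every component. Consider the following condition.
\begin{itemize}
\item[$(*)$] For each critical $V_0\subset V$, there is a component of $C$ along which the image of $V_0$ in $V|_C$ is generically a line different from $\ker u$.
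\end{itemize}
Under $(*)$, \emph{every critical $G\subset E$ has $G_1\ne0$ and $G_3=0$.} Indeed, all three $G_i$ have $d=0$. If $G_3\ne0$, then (4) and $(*)$ force $G_2=V$ in codimension one, and then $G_1\neq0$. So $G$ has full rank, which is excluded. If $G_1=0$, then (4) and $(*)$ force $G_2=0$, so $G=0$.

\subsection{Proof of Theorem~\ref{thmC}}

We first construct semistable examples, and then perturb the polarization.

\step{1}{Two components.}
Let $S:=\PP^1\times\PP^1$, with rulings $h_1,h_2$. Let $C\in|h_1+kh_2|$ be smooth, with $k\ge2$. Glue $C$ to the negative section of the Hirzebruch surface $X':=\mathbb F_{4k}$. Then $\tau=-2k$. Choose an ample class $\omega$ on $X$ which restricts to $2h_1+h_2$ on $S$. Take
\[
\Theta:=\tfrac12K_S,\qquad\eta:=2h_1-h_2,\qquad V:=\big(\tfrac12K_{X'}\big)^{\oplus2}.
\]
Both sides of the determinant condition equal $K_C$. We have $\eta\cdot\omega=0$, $(P-Q)\cdot C>0$ and $V^*\otimes P|_C=\cO_{\PP^1}(k-1)^{\oplus2}$. So Lemma~\ref{lem glue} gives a semistable bundle with
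\[
\Delta(E)=\tau-4\eta^2=-2k+16.
\]
This is less than $-\kappa\tau^-$ for large $k$. In codimension one, the critical subsheaves of $V$ are given by constant lines in $\C^2$. The line $\ker u$ is not constant, so $(*)$ holds.

\step{2}{A degeneration with triple points.}
On $(\PP^1)^3$, let $H:=\cO(1,1,1)$ and $f:=\cO(1,0,0)$. Thus $f^2=0$, $fH^2=2$ and $H^3=6$. Let $k$ be even. Choose general sections $s_1,s_2,s_3$ of $kH$ and $g'$ of $\frac{3k}2H$. Put
\[
g'':=g'+s_0(s_1+s_2+s_3),
\]
where $s_0$ is a small general section of $\frac k2H$. The curves $C_{ij}:=\{s_i=s_j=0\}$ are smooth and connected, and $g'g''$ has simple zeros on them. At the $6k^3$ triple points we have $g'=g''\ne0$.

Near $t=0$, the only singularities of the threefold $\{s_1s_2s_3=tg'g''\}$ are ordinary double points at these zeros. Blow up $\{s_1=t=0\}$, and then the strict transform of $\{s_2=t=0\}$. This gives a projective semistable degeneration $\cX$ with central fiber $X=X_1\cup X_2\cup X_3$. The surface $X_i$ is the blow-up of $\{s_i=0\}$ at the zeros of $g'g''$ on the curves $C_{ij}$ with $j>i$. Let $e_{ij}\subset X_i$ be the sum of the exceptional curves over $C_{ij}$. Let $e_i'$ and $e_i''$ be the sums of the exceptional curves of $X_i$ over the zeros of $g'$ and $g''$ respectively.

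For a small rational $\delta>0$, consider the class $\omega:=f+7\delta H+\frac\delta k(X_1+2X_2+3X_3)$ on $\cX$. We have
\[
\omega|_{X_i}=f+\delta_iH-\frac\delta k\sum_{j>i}(j-i)e_{ij},\qquad\delta_i:=(13-3i)\delta.
\]
This class is ample, because $3kH-e_{ij}$ is globally generated.

Set $\Theta_i:=(\frac k2-1)H+e'_i$. Then $2\Theta_i=K_{X_i}+e_i'-e_i''$, so $d(\Theta_i)=0$. Glue the bundles $\cO_{X_i}(e_i'-e''_i)$ along the $C_{ij}$ by means of the function $g'/g''$. As this function equals $1$ at the triple points, we get a line bundle on $X$. Its tensor product $\mathcal D$ with the dualizing sheaf satisfies
\begin{equation}\label{det}
\mathcal D|_{X_i}=2\Theta_i+\sum_{j\ne i}C_{ij}.
\end{equation}

Let $b_1,b_2$ be positive integers. For $i=1,2$, put
\[
\eta_i:=kb_i\Big(f-\frac{\delta_i}{1+3\delta_i}H\Big)\Big|_{X_i}.
\]
These are line bundles when $k$ is sufficiently divisible. For $\delta\le\frac1{60}$ one computes
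\begin{equation}\label{eta}
\eta_i\cdot\omega=0,\qquad b_ik^3\le\eta_i\cdot C_{ij}\le2b_ik^3,\qquad-\eta_i^2\le40\,\delta\,b_i^2k^3.
\end{equation}

\step{3}{The bundle.}
We apply Lemma~\ref{lem glue} twice. First take
\[
X'=X_3,\qquad S=X_2,\qquad V=\Theta_3^{\oplus2},\qquad(\Theta,\eta)=(\Theta_2,\eta_2).
\]
The determinant condition holds by \eqref{det}. We obtain a bundle $V'$ on $X_2\cup X_3$. Its determinant agrees with $\mathcal D(-C_{12}-C_{13})$ on both components, hence globally, since $C_{23}$ is connected. So the determinant condition also holds for
\[
X'=X_2\cup X_3,\qquad S=X_1,\qquad V=V',\qquad(\Theta,\eta)=(\Theta_1,\eta_1).
\]
This gives a bundle $E$ on $X$.

We have to check the vanishing of $H^1$ and the global generation in both applications. The genera of the $C_{ij}$, the number of triple points, and the degrees of the $\Theta_i$ and the $\cO_{X_i}(C_{ij})$ on the double curves are all $O(k^3)$, with an absolute constant. By Serre duality, there is therefore an absolute constant $A$ with the following property. A bundle on $C_{23}$ or on $C_{12}\cup C_{13}$ whose minimal slope on each component exceeds $Ak^3$ is globally generated and has no $H^1$.

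By \eqref{eta}, the first application is possible once $b_2$ is large. By Lemma~\ref{lem glue}(1), the maximal slopes of $V'$ on $C_{12}$ and $C_{13}$ are then at most $O(b_2k^3)$. So the second is possible once $b_1\gg b_2$. These choices do not depend on $\delta$ or $k$.

The bundle $E$ is semistable. Since $\cO_{\cX}(X_1+X_2+X_3)$ is trivial, the number $C_S^2+C_{X'}^2$ equals $-\#T$ in the first application and $0$ in the second. Hence
\[
\Delta(E)=-\#T-4\eta_1^2-4\eta_2^2\le-\big(6-160\,\delta\,(b_1^2+b_2^2)\big)k^3.
\]
Choose $\delta$ small, and then $k$ sufficiently divisible. As $\#T=6k^3$, we get $\Delta(E)<-\kappa\cdot\#T$.

Condition $(*)$ holds in the first application, as in Step 1. So along $C_{12}$, a critical subsheaf of $V'$ is generically the first summand of $V'|_{X_2}$. A general $u$ does not vanish on this summand. Thus $(*)$ holds in the second application too.

\step{4}{Stability.}
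Let $\omega_s:=\omega+s\theta$. In Step 1, take for $\theta$ any class on $X$ extending $h_1$. In Step 3, take $\theta:=-H$. Write $d_s$ for the function $d$ of $\omega_s$.

The half-canonical bundles of Step 1 and the $\Theta_i$ still have $d_s=0$, so $d_s(E)=0$. For $s>0$, the classes $\eta,\eta_1,\eta_2$ have negative degree. By the description of critical subsheaves given after $(*)$, all of them have $d_s<0$.

Every other nonzero subsheaf which is not of full rank has $d_0\le-\gamma$, for a fixed $\gamma>0$. The function $d_s$ is affine in $s$. For one fixed small $s>0$, it is bounded above on the subsheaves of $E$. So these subsheaves also have $d_s<0$ for all sufficiently small $s>0$. Thus $E$ is $\omega_s$-stable, which proves (i) and (ii).

Finally, return to the polarization $\omega$. Pull $E^{\oplus r/2}$ back to the product of $X$ with a polarized abelian variety of dimension $n-2$. The result is semistable, because it is filtered by line bundles on the components with $d=0$. We have $\Delta(E^{\oplus r/2})=\frac{r^2}4\Delta(E)$. Taking the product multiplies the discriminant, the $\tau_j$ and $\deg T$ by the same positive number. This proves the last assertion. \qed

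\begin{rem}
In Step 1, take $X'=\mathbb F_{2k}$ and $\eta=0$ instead. Then $\tau=0$, and $E$ is semistable with $\Delta(E)=0$, while $E|_S$ is unstable. So the strict inequalities in Corollary~\ref{corB}(ii) are needed.
\end{rem}

\end{document}
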